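# Aperiodicity in the mean: a sharp uniqueness theorem for product systems over semigroups of Ore type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśniewski and Szymański proved a uniqueness theorem for Cuntz–Pimsner algebras of topologically aperiodic regular product systems over semigroups of Ore type. We replace their hypothesis by a strictly weaker averaging condition on the operators between fibres. When the group of fractions is FC-hypercentral, for example abelian or virtually nilpotent, the condition is necessary and sufficient, for arbitrary coefficient algebras. We also extend Schweizer's algebraic simplicity criterion, for regular systems, from $\mathbb N$ to all Ore monoids with such a group of fractions.

## 1. Statement of results

### 1.1 Setting

Let $P$ be a monoid of Ore type: it is left cancellative, and $pP\cap qP\neq\emptyset$ for all $p,q$. Let $G$ be its group of fractions and $p\mapsto\bar p$ the canonical map. Let $X$ be a *regular* product system over $P$ with coefficients in a C\*-algebra $A$. This means that every left action is injective and by compact operators. Put $K_{p,q}=\mathcal K(X_q,X_p)$, so that $A=K_{e,e}$ and $X_p=K_{p,e}$.

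We use the following structure theorem [KS, Lemma 3.6 and Theorem 3.8].

* **(F1)** $\mathcal O_X$ is the full C\*-algebra of a Fell bundle $(B_g)_{g\in G}$. The maps $\Theta_{x,y}\mapsto xy^*$ embed $K_{p,q}$ isometrically in $B_{\bar p\bar q^{-1}}$. They respect products and adjoints, and identify $T$ with $T\otimes1_{X_r}\in K_{pr,qr}$. The directed union $\bigcup_rK_{pr,qr}$ is dense in $B_{\bar p\bar q^{-1}}$.
* **(F2)** A representation of $\mathcal O_X$ that is injective on $A$ is injective on $B_e$.

Let $\Lambda:\mathcal O_X\to\mathcal O_X^r$ be the map onto the reduced C\*-algebra of the bundle. It is an isomorphism if $G$ is amenable [Ex].

We say that $X$ has the **uniqueness property** if every ideal $I\subseteq\mathcal O_X$ with $I\cap A=0$ lies in $\ker\Lambda$. By [KS, Proposition 5.1], this says that every injective Cuntz–Pimsner representation is topologically graded, which is the conclusion of the main theorem of [KS].

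The system is **minimal** if $0$ and $A$ are the only ideals $J$ satisfying $J=\{a:\langle X_p,aX_p\rangle\subseteq J\}$ for all $p$.

### 1.2 Previous results

* Topological aperiodicity implies the uniqueness property [KS, Theorem 5.6]. It is not necessary: it already fails for the system defining $\mathcal O_2$. Another sufficient condition is Kishimoto's condition for the Fell bundle (see [KM]). This fails for the irrational rotation algebras with $A=\mathbb C$.
* For $P=\mathbb N$, Carlsen, Kwaśniewski and Ortega [CKO] characterise uniqueness under a liminality assumption. For general $A$, they and Eryüzlü and Tomforde [ET] give sufficient conditions.
* For $P=\mathbb N$, Schweizer [Sch] treats full correspondences with injective left action over unital algebras. He shows that simplicity is equivalent to minimality together with $X^{\otimes n}\not\cong A$ for all $n>0$. The preprint [St] characterises simplicity when $A$ is not stably projectionless.
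* For $P=\mathbb N^k$, sharp criteria are known for special systems, notably $k$-graphs [RS, DY]. For systems of finite-dimensional Hilbert spaces over subsemigroups of countable abelian groups, Fowler [Fo] proves simplicity when $p\mapsto\dim X_p$ is injective.
* For crossed products, the ideal intersection property was characterised by Olesen and Pedersen [OP] for abelian groups. Geffen and Ursu [GU] treated FC-groups and minimal actions of FC-hypercentral groups. Kennedy, Kroell and Sehnem [KKS] treated all actions of FC-hypercentral groups on unital algebras.

The crossed-product criteria use the Connes spectrum, injective envelopes, derivations or approximately inner automorphisms. Transported to $\mathcal O_X$ by duality, they become conditions on an auxiliary action on the coaction crossed product of $\mathcal O_X$. The criteria below are conditions on $X$ itself.

### 1.3 New results

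Let $T\in K_{p,q}$ and $x\in X_r$. The Ore property gives $t,p',q'$ with $rp'=pt$ and $rq'=qt$. By (F1),
$$x^*Tx\in K_{p',q'}.\tag{1}$$
Indeed, $x^*Tx$ is the composite
$$X_{q'}\xrightarrow{\ x\cdot\ }X_{rq'}=X_{qt}\xrightarrow{\ T\otimes1\ }X_{pt}=X_{rp'}\xrightarrow{\ (x\cdot)^*\ }X_{p'}.$$
So the next definition involves only operators between fibres of $X$.

**Definition.** Let $N$ be a normal subgroup of $G$. We call $X$ **$N$-aperiodic in the mean** if the following holds. Whenever $g=\bar p\bar q^{-1}\ne e$, $T\in K_{p,q}$, $a\in A_+$ and $\varepsilon>0$, there are finitely many $x_i\in X_{r_i}$, with all $\bar r_i$ in one coset of $N$, such that
$$\sum_i\|x_i\|^2\le1,\qquad \Big\|\sum_i\langle x_i,ax_i\rangle\Big\|>\|a\|-\varepsilon,\qquad \max_{k\in G}\Big\|\sum_{i:\ \bar r_i^{-1}g\bar r_i=k}x_i^*Tx_i\Big\|<\varepsilon .$$

The condition gets weaker as $N$ grows. If $P$ is commutative, every $x_i^*Tx_i$ lies in the fixed space $K_{p,q}$, and the last inequality reads $\|\sum_i x_i^*Tx_i\|<\varepsilon$.

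The upper FC-central series of a group $N$ starts at $N_0=\{e\}$. The quotient $N_{\alpha+1}/N_\alpha$ consists of the elements of $N/N_\alpha$ with finite conjugacy class, and unions are taken at limit ordinals. The group is *FC-hypercentral* if the series reaches $N$. Such groups are amenable, and they include all virtually nilpotent groups.

**Theorem A.** *Let $X$ be a regular product system over a monoid of Ore type, with arbitrary coefficient algebra.*

1. *If $X$ is $N$-aperiodic in the mean for some FC-hypercentral normal subgroup $N$ of $G$, then $X$ has the uniqueness property.*
2. *If $X$ has the uniqueness property, then $X$ is $G$-aperiodic in the mean.*
3. *If $X$ is topologically aperiodic, then $X$ is $\{e\}$-aperiodic in the mean. The converse is false.*

*In particular, suppose $G$ is FC-hypercentral. Then $X$ has the uniqueness property if and only if it is $G$-aperiodic in the mean, and $\mathcal O_X$ is simple if and only if $X$ is minimal and $G$-aperiodic in the mean.*

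Parts 1 and 3 strictly strengthen [KS, Theorem 5.6] in its full generality.

For the second theorem let $P$ be cancellative, so that $P\subseteq G$. A **period** of $X$ consists of a finite conjugacy class $C\ne\{e\}$ and operators $U_g\in K_{p_g,q_g}$ for $g\in C$, not all zero, with $g=p_gq_g^{-1}$ and
$$U_g\,x=x\,U_{r^{-1}gr}\qquad(g\in C,\ r\in P,\ x\in X_r).$$
By (F1), these are identities between operators on fibres of $X$.

**Theorem B.** *Suppose in addition that $P$ is cancellative, $G$ is FC-hypercentral, $A$ and the left actions are unital, and every $X_p$ is full. The following are equivalent:*

1. *$\mathcal O_X$ is simple.*
2. *$X$ is minimal and $\mathcal O_X$ has trivial centre.*
3. *$X$ is minimal and has no period.*

*In 3, the presentations $g=p_gq_g^{-1}$ may be prescribed arbitrarily.*

*If $P$ is commutative, then $\mathcal O_X$ is simple if and only if $X$ is minimal and there is no bimodule unitary $U:X_q\to X_p$ with $p\neq q$ and $U\otimes1_{X_r}=1_{X_r}\otimes U$ for all $r\in P$.*

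The proof also gives a result for ordinary crossed products.

**Corollary C.** *Let $\alpha$ be a minimal action of an FC-hypercentral group $G$ on a unital C\*-algebra $A$. Then $A\rtimes G$ fails to be simple if and only if there are $g\ne e$ with finite conjugacy class and $0\neq u\in A$ such that $ua=\alpha_g(a)u$ for all $a\in A$ and $\alpha_s(u)=u$ for all $s$ commuting with $g$.*

In [GU, Theorem B] the corresponding element lies in the injective envelope of $A$, with an approximate substitute when $A$ is separable. Corollary C puts an exact solution in $A$ itself.

**Scope and credit.** For groups that are not FC-hypercentral, a gap remains between parts 1 and 2 of Theorem A (see Section 6). We keep the regularity assumption of [KS], which the rank-one papers cited above do not need.

The averaging combines Kishimoto's compressions with averaging in the style of Dixmier and Powers. See [Po] for related Powers averaging in crossed products. Induction along the FC-central series comes from [BO] and [KKS], and the local bound (5) below is a counterpart of the conjugacy-class condition of [KKS]. Our proofs do not use the theorems of these papers.

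## 2. Averaging in Fell bundles: sufficiency

In Sections 2–4, $\mathcal B=(B_g)_{g\in G}$ is an arbitrary Fell bundle over a discrete group. Put $F=B_e$. Let $B_c$ be the algebraic direct sum of the fibres, and let $E$ be the conditional expectation onto $F$. The kernel of $\Lambda:C^*(\mathcal B)\to C_r^*(\mathcal B)$ is $\{z:E(z^*z)=0\}$ [Ex].

For $y=\sum y_g\in B_c$, let $\|y\|$ be the full C\*-norm. For $s=1,2,\infty$, let $\|y\|_s$ be the $\ell^s$-norm of $(\|y_g\|)_{g}$.

Fix a normal subgroup $N$. An **$N$-average** is a map $\Phi(y)=\sum_ib_i^*yb_i$ given by finitely many homogeneous $b_i$ with degrees in one coset of $N$ and $\sum\|b_i\|^2\le1$.

These maps are closed under composition, commute with $E$ and preserve ideals. They are completely positive contractions, so $\Phi(y)^*\Phi(y)\le\Phi(y^*y)$. They also contract each $\|\cdot\|_s$, because $\|b^*yb\|_s\le\|b\|^2\|y\|_s$ for homogeneous $b$.

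Call $y\in B_c$ **null** for a given norm if, for all $d\in F_+$ and $\varepsilon>0$, there is an $N$-average $\Phi$ such that $\|\Phi(d)\|>\|d\|-\varepsilon$ and $\Phi(y)$ is smaller than $\varepsilon$ in that norm. An approximate unit of $F$ shows that $0$ is null. Consider the condition

> $(M_N)$: for every $g\ne e$, every $x\in B_g$ is $\|\cdot\|_\infty$-null.

**Lemma 2.1.** *Assume $(M_N)$. Then every $y\in B_c$ with $y_e=0$ is $\|\cdot\|_2$-null.*

*Proof.* We have $\|\Phi(y)\|_2^2\le\|\Phi(y)\|_\infty\|y\|_1$. So $\|\cdot\|_\infty$-null elements are $\|\cdot\|_2$-null, and it suffices to show that $y$ is $\|\cdot\|_\infty$-null. We may assume $y\neq0$. Fix $d\in F_+$ and $0<\varepsilon\le\|y\|_\infty$.

Suppose $w\in B_c$ has $w_e=0$ and $\|w_g\|\ge\varepsilon$ for some $g$. Every $N$-average satisfies
$$\|\Phi(w)\|_2\le\|\Phi(w_g)\|_2+(\|w\|_2^2-\varepsilon^2)^{1/2}.$$
Since $w_g$ is $\|\cdot\|_2$-null, we can arrange $\|\Phi(w)\|_2^2\le\|w\|_2^2-\varepsilon^2/2$ while losing arbitrarily little of the norm of a prescribed element of $F_+$.

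Apply this repeatedly, starting from $(y,d)$ and losing less than $2^{-j}\varepsilon$ at step $j$. The process stops after at most $2\|y\|_2^2/\varepsilon^2$ steps. The composite $\Phi$ satisfies $\|\Phi(y)\|_\infty<\varepsilon$ and $\|\Phi(d)\|>\|d\|-\varepsilon$. ∎

**Lemma 2.2.** *Assume $(M_N)$. Let $K$ be a normal subgroup of $G$ such that every element of $B_c$ supported in $K\setminus\{e\}$ is $\|\cdot\|$-null. Let $L$ be the set of $g$ for which $gK\in G/K$ has finitely many $N$-conjugates. Then every $y\in B_c$ supported in $L\setminus\{e\}$ is $\|\cdot\|$-null.*

*Proof.* The $N$-conjugates of the support of $y$ lie in finitely many cosets of $K$, say $n$. The degrees in an $N$-average lie in one coset $Nh$. Hence $\Phi(y)$ is supported in at most $n$ cosets of $K$, for every $N$-average $\Phi$.

Given $d\in F_+$ and $\delta>0$, use Lemma 2.1 to choose $\Phi$ with $\|\Phi(d)\|>\|d\|-\delta$ and $\|\Phi(y)\|_2<\delta$. Split $\Phi(y)=w_1+\dots+w_n$ according to the cosets of $K$. Then $z=\sum_j w_j^*w_j$ is supported in $K$, and $\|E(z)\|\le\|\Phi(y)\|_2^2<\delta^2$.

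By the hypothesis on $K$, there is an $N$-average $\Psi$ with $\|\Psi\Phi(d)\|>\|d\|-2\delta$ and $\|\Psi(z-E(z))\|<\delta^2$. Therefore
$$\|\Psi(w_j)\|^2\le\|\Psi(w_j^*w_j)\|\le\|\Psi(z)\|<2\delta^2 .$$
So $\|\Psi\Phi(y)\|\le\sqrt2\,n\delta$, and $n$ does not depend on $\delta$. ∎

**Proposition 2.3.** *Assume $(M_N)$, with $N$ FC-hypercentral. Then every ideal $I\subseteq C^*(\mathcal B)$ with $I\cap F=0$ lies in $\ker\Lambda$.*

*Proof.* The subgroups $N_\alpha$ are characteristic in $N$, hence normal in $G$. By transfinite induction, all elements of $B_c$ supported in $N_\alpha\setminus\{e\}$ are $\|\cdot\|$-null. The successor step is Lemma 2.2 with $K=N_\alpha$, and the limit step holds because supports are finite.

Now apply Lemma 2.2 with $K=N$, for which $L=G$. It shows that every $y\in B_c$ with $y_e=0$ is $\|\cdot\|$-null.

Let $z\in I_+$, $d=E(z)$ and $\varepsilon>0$. Choose $y\in B_c$ with $y_e=0$ and $\|z-d-y\|<\varepsilon$. Choose $\Phi$ with $\|\Phi(d)\|>\|d\|-\varepsilon$ and $\|\Phi(y)\|<\varepsilon$. Then $\Phi(d)\in F$ is within $2\varepsilon$ of $\Phi(z)\in I$. The quotient map by $I$ is isometric on $F$, so $\|d\|<3\varepsilon$. Hence $E$ vanishes on $I_+$, and $I\subseteq\ker\Lambda$. ∎

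## 3. Necessity

### 3.1 Pure states

We use the excision theorem of Akemann, Anderson and Pedersen [AAP, Proposition 2.2]. For a pure state $\varphi$ of a C\*-algebra $F$, there is a decreasing net of positive contractions $u_\nu\in F$ with $\varphi(u_\nu)=1$ and
$$\|u_\nu fu_\nu-\varphi(f)u_\nu^2\|\to0\qquad(f\in F).$$
In particular, $\|u_\nu fu_\nu\|\to|\varphi(f)|$.

Let $(H,\Omega)$ be the GNS space and cyclic vector of $\varphi\circ E$ on $C^*_r(\mathcal B)$. We suppress their dependence on $\varphi$. Then $H=\bigoplus_hH_h$, where $H_h=\overline{B_h\Omega}$.

Let $Q$ be the strong limit of $(u_\nu)$ on $H$. It fixes $\Omega$ and preserves each $H_h$. Excision gives $QfQ=\varphi(f)Q^2$. Taking $f=u_\mu$ and passing to the limit gives $Q^3=Q^2$. So $Q$ is a projection and $QfQ=\varphi(f)Q$. We record three consequences.

**(a)** *If $b$ is homogeneous and $v\in QH$, then $\|bv\|=\|b\Omega\|\,\|v\|$.* This holds because $b^*b\in F$.

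**(b)** *For $v\in QH_k$, the formula $R_v(c\Omega)=cv$ defines a bounded operator that commutes with $C_r^*(\mathcal B)$ and maps $H_h$ into $H_{hk}$.* Indeed, $B_gH_k\perp H_k$ for $g\ne e$, so the vector functional of $v$ is $\|v\|^2\,\varphi\circ E$.

**(c)** *For $y\in B_c$, we have $\limsup_\nu\|u_\nu yu_\nu\|_2\le\|Qy\Omega\|$.* Indeed, for $\nu\ge\mu$ we have $u_\nu^2\le u_\mu$, so
$$\|u_\nu y_gu_\nu\|^2\le\|u_\nu y_g^*u_\mu y_gu_\nu\|\xrightarrow[\nu]{}\langle u_\mu y_g\Omega,y_g\Omega\rangle\xrightarrow[\mu]{}\|Qy_g\Omega\|^2 .$$
Now sum over $g$, using that the vectors $Qy_g\Omega$ are orthogonal.

### 3.2 A convexity argument

For $0\ne d\in F_+$, write $d\mathcal B=\bigcup_hdB_h$. For $x\in B_c$, put
$$W_\varphi(d,x)=\operatorname{conv}\{Qb^*xb\,\Omega:\ b\in d\mathcal B,\ \|b\Omega\|=1\}\subseteq QH .$$
Equivalently, this is the set of vectors $Q\sum_ib_i^*xb_i\Omega$ with $b_i\in d\mathcal B$ and $\sum\|b_i\Omega\|^2=1$. It is empty exactly when $dH=0$, so it is nonempty for some $\varphi$. Define
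$$m(d,x)=\inf\{\|w\|:\ \varphi\text{ pure},\ w\in W_\varphi(d,x)\}.$$

Suppose finitely many $a_i\in d\mathcal B$ and $0\ne d'\in F_+$ satisfy $(\sum a_i^*a_i)d'=d'$. Then $\sum_i\|a_ib\Omega\|^2=\|b\Omega\|^2$ for $b\in d'\mathcal B$. Hence
$$W_\varphi\Big(d',\sum_ia_i^*xa_i\Big)\subseteq W_\varphi(d,x)\quad\text{for every }\varphi.\tag{2}$$

**Lemma 3.1.** *If $(M_G)$ fails, there are $g\ne e$, $x\in B_g$ and $0\ne d\in F_+$ with $m(d,x)>0$.*

*Proof.* There are $g\neq e$, $x\in B_g$, $d_0\in F_+$ and $\varepsilon>0$ such that every $G$-average with $\|\Phi(d_0)\|>\|d_0\|-\varepsilon$ has $\|\Phi(x)\|_\infty\ge\varepsilon$. The zero average shows that $\|d_0\|\ge\varepsilon$. Put $t=\|d_0\|-\varepsilon/2$ and $d=(d_0-t)_+\ne0$. Then $b^*d_0b\ge tb^*b$ for $b\in d\mathcal B$.

Let $w=Q\Psi(x)\Omega\in W_\varphi(d,x)$, where $\Psi=\sum b_i^*(\cdot)b_i$ with $b_i\in d\mathcal B$ and $\sum\|b_i\Omega\|^2=1$. Then $\kappa_\nu=\sum\|b_iu_\nu\|^2\to1$, and $\Phi_\nu=\kappa_\nu^{-1}u_\nu\Psi(\cdot)u_\nu$ is a $G$-average. Moreover $\|\Phi_\nu(d_0)\|\to\varphi(\Psi(d_0))\ge t$. So $\|\Phi_\nu(x)\|_\infty\ge\varepsilon$ eventually, and (c) gives $\|w\|\ge\varepsilon$. ∎

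**Lemma 3.2.** *Let $0\neq d\in F_+$, $x\in B_c$ and $\delta>0$. There are finitely many $a_i\in dB_{h_i}$ and $0\ne d'\in F_+$ with $(\sum a_i^*a_i)d'=d'$ and*
$$\Big\|\sum_ia_i^*xa_i\Big\|_2^2<m(d,x)^2+\delta^2 .$$
*Moreover, there is a single pure state for which $dB_{h_i}\Omega\ne0$ for all $i$.*

*Proof.* Choose $\varphi$ and $b_i\in dB_{h_i}$ with $b_i\Omega\neq0$, $\sum\|b_i\Omega\|^2=1$ and
$$\Big\|Q\sum b_i^*xb_i\Omega\Big\|^2<m(d,x)^2+\delta^2 .$$
By (c), for some $\nu$ the element $y_1=u_\nu(\sum b_i^*xb_i)u_\nu$ satisfies $\|y_1\|_2^2<m(d,x)^2+\delta^2$. Put $c=u_\nu(\sum b_i^*b_i)u_\nu$. Then $\|c\|\ge\varphi(c)=1$.

For $0<\theta<1$, take a continuous $f:[0,\infty)\to[0,\theta^{-1/2}]$ with $f(0)=0$ and $f(t)=t^{-1/2}$ for $t\ge\theta$. Put $a_i=b_iu_\nu f(c)$ and $d'=(c-\theta)_+\neq0$. Then $\sum a_i^*a_i=cf(c)^2$ acts as a unit on $d'$, and $\|\sum a_i^*xa_i\|_2\le\theta^{-1}\|y_1\|_2$. Take $\theta$ close to $1$. ∎

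For $y\in B_c$, put $\|y\|_E=\|E(y^*y)\|^{1/2}=\sup_\varphi\|y\Omega\|$. Then $\|y\|_\infty\le\|y\|_E\le\|y\|_2$.

**Lemma 3.3.** *Suppose $W_\varphi(d,y)\neq\emptyset$, and let $v$ be the vector of least norm in its closure. Then*
$$\|yb\Omega-bv\|^2\le\big(\|y\|_E^2-m(d,y)^2\big)\|b\Omega\|^2\qquad(b\in d\mathcal B).\tag{3}$$

*Proof.* By (a), we may assume $\|b\Omega\|=1$, and then $\|bv\|=\|v\|$. Since $v$ is the nearest point to $0$ in a closed convex set,
$$\operatorname{Re}\langle yb\Omega,bv\rangle=\operatorname{Re}\langle Qb^*yb\Omega,v\rangle\ge\|v\|^2.\tag{4}$$
Also $\|yb\Omega\|^2=\varphi(b^*E(y^*y)b)\le\|y\|_E^2$. Expanding the square and using (4) bounds the left side of (3) by $\|y\|_E^2-\|v\|^2$. Finally, $\|v\|\ge m(d,y)$. ∎

Now let $x\in B_g$ with $m=m(d,x)>0$, and put
$$S_\varphi=\{h^{-1}gh:\ dB_h\Omega\ne0\}.$$
Then $W_\varphi(d,x)\subseteq\bigoplus_{k\in S_\varphi}QH_k$. By (a), each generator $Qb^*xb\Omega$ of $W_\varphi(d,x)$ has norm at most $\|x\|$. The mean of $l$ generators of distinct degrees therefore has norm at most $\|x\|/\sqrt l$. Hence
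$$|S_\varphi|\le n:=\|x\|^2/m^2\quad\text{for every }\varphi.\tag{5}$$

### 3.3 Constructing an ideal

**Proposition 3.4.** *Let $G$ be any group. If every nonzero ideal of $C^*_r(\mathcal B)$ has nonzero intersection with $F$, then $(M_G)$ holds.*

*Proof.* Suppose $(M_G)$ fails. Take $g,x,d$ from Lemma 3.1, and let $m$ and $n$ be as above. Choose $\delta>0$ with $\eta:=2n\delta<m/2$. Apply Lemma 3.2 and put $y=\sum a_i^*xa_i$. By (5) and the last assertion of that lemma, $y$ has at most $n$ nonzero components. By (2), $m(d',y)\ge m$.

*Step 1: $y$ is locally close to an operator in the commutant.* Fix $\varphi$ with $d'H\ne0$. Let $v$ be the vector of least norm in the closure of $W_\varphi(d',y)$. By (2), $v=\sum_{k\in S_\varphi}v_k$ with $v_k\in QH_k$. Put $V=\sum_k R_{v_k}$. This operator commutes with $C_r^*(\mathcal B)$, and $\langle V\Omega,\Omega\rangle=0$ because $e\notin S_\varphi$.

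Since $Vb\Omega=bv$, inequality (3) shows that $y-V$ has norm at most $\delta$ on each $\overline{d'H_h}$. Consider the block matrix of $y-V$ from $\overline{d'H}=\bigoplus_h\overline{d'H_h}$ to $\bigoplus_lH_l$. Its $(l,h)$ entry vanishes unless $l\in(\operatorname{supp}y)h\cup hS_\varphi$. So each row and column has at most $2n$ nonzero entries, each of norm at most $\delta$. The Schur test gives
$$\|(y-V)\xi\|\le\eta\|\xi\|\qquad(\xi\in\overline{d'H}).\tag{6}$$

*Step 2: ideals that miss $F$.* For $\omega\in\mathbb T$, put
$$z_\omega=d'\big(\operatorname{Re}(\omega y)-\eta\big)d'.$$
Let $I_\omega$ be the ideal of $C_r^*(\mathcal B)$ generated by the positive part of $z_\omega$. We claim that every pure state $\varphi$ of $F$ vanishes on $I_\omega\cap F$.

If $d'H=0$, then $I_\omega$ acts as zero on $H$, and the claim holds for $\varphi$. Otherwise, let $H^-$ be the spectral subspace of $\operatorname{Re}(\omega V)$ for $(-\infty,0]$. It is invariant under $C_r^*(\mathcal B)$. For $\xi\in H^-$, (6) gives
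$$\langle z_\omega\xi,\xi\rangle\le\langle\operatorname{Re}(\omega V)d'\xi,d'\xi\rangle\le0 .$$
So $I_\omega$ acts as zero on $H^-$.

The projection $\Omega^-$ of $\Omega$ onto $H^-$ is nonzero, because $\langle\operatorname{Re}(\omega V)\Omega,\Omega\rangle=0$. The projection onto $H^-$ commutes with $Q$, so $\Omega^-\in QH$. Hence the vector functional of $\Omega^-$ restricts to a nonzero multiple of $\varphi$ on $F$. This proves the claim, so $I_\omega\cap F=0$.

*Step 3: the contradiction.* By hypothesis $I_\omega=0$, so $z_\omega\le0$ for all $\omega$. Fix $\varphi$ with $d'H\neq0$. The compression of $y$ to $\overline{d'H}$ has numerical radius at most $\eta$, hence norm at most $2\eta$. Take $b\in d'\mathcal B$ with $\|b\Omega\|=1$. By (a),
$$m\le\|Qb^*yb\Omega\|=\sup_{w\in QH,\ \|w\|=1}|\langle yb\Omega,bw\rangle|\le2\eta<m ,$$
a contradiction. ∎

## 4. Exact central elements

**Proposition 4.1.** *Suppose $F$ is unital, $\mathcal B$ is saturated, and every nonzero element of $F$ generates $C_r^*(\mathcal B)$ as an ideal. If $(M_G)$ fails, then $B_c$ contains a nonzero central element supported in a finite conjugacy class $C\ne\{e\}$.*

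*Proof.* We first show:

> $(*)$ For every $0\ne d\in F_+$ there are finitely many $b_i\in d\mathcal B$ with $\sum b_i^*b_i=1$.

Choose homogeneous $a_j,c_j$ with $\|1-\sum a_j^*d^2c_j\|<1$. The element $s=\sum(a_j^*d^2a_j+c_j^*d^2c_j)\in F$ dominates $2\operatorname{Re}\sum a_j^*d^2c_j$, so it is invertible. The elements $da_js^{-1/2}$ and $dc_js^{-1/2}$ prove $(*)$.

Take $g,x,d$ from Lemma 3.1 and $b_i\in dB_{h_i}$ from $(*)$.

*The conjugacy class $C$ of $g$ is finite.* Fix $\varphi$. For each $h\in G$, saturation gives $B_h\Omega\ne0$. So $b_iB_h\Omega\ne0$ for some $i$, and then $h^{-1}(h_i^{-1}gh_i)h\in S_\varphi$. By (5), $G$ is a finite union of cosets of the centralisers of the elements $h_i^{-1}gh_i$. By Neumann's lemma [Ne], if finitely many cosets of subgroups cover a group, one of the subgroups has finite index. Hence $C$ is finite.

The space $B_C=\bigoplus_{k\in C}B_k$ is therefore complete for $\|\cdot\|_E$, and on it this norm is equivalent to the C\*-norm.

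*A minimising sequence.* Consider the maps $\Gamma=\sum_j c_j^*(\cdot)c_j$ given by finitely many homogeneous $c_j$ with $\sum c_j^*c_j=1$. They preserve $B_C$ and commute with $E$, so they contract $\|\cdot\|_E$ by the Schwarz inequality. Write $\mu(y)=m(1,y)$. Then $\mu(y)\le\|y\|_E$, and $\mu(\Gamma y)\ge\mu(y)$ by (2).

Given $y\in B_C$ and $\delta>0$, some such $\Gamma$ satisfies $\|\Gamma y\|_E^2<\mu(y)^2+\delta^2$. To see this, apply Lemma 3.2 to $(1,y)$ to get $a_i$ and $d'$. Apply $(*)$ to $d'$ to get $c_j$, and use the family $(a_ic_j)$.

Put $y_0=\sum b_i^*xb_i\in B_C$. By (2), $\mu(y_0)\ge m(d,x)>0$. Inductively choose $y_l=\Gamma_ly_{l-1}$ with
$$\|y_l\|_E^2<\mu(y_{l-1})^2+4^{-l}\le\mu(y_l)^2+4^{-l}.$$

*Convergence.* Fix $l\ge1$ and $\varphi$. By (3) there is $v\in QH$ with $\|y_lb\Omega-bv\|\le2^{-l}\|b\Omega\|$ for all homogeneous $b$. In particular, $\|y_l\Omega-v\|\le2^{-l}$. For any $\Gamma$ as above,
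$$\|\Gamma(y_l)\Omega-v\|=\Big\|\sum_jc_j^*(y_lc_j\Omega-c_jv)\Big\|\le\Big(\sum_j\|y_lc_j\Omega-c_jv\|^2\Big)^{1/2}\le2^{-l}.$$
Using the triangle inequality and taking suprema over $\varphi$, we get
$$\|y_{l+1}-y_l\|_E\le2^{1-l},\qquad\|y_lb-by_l\|_E\le2^{1-l}\|b\|\quad(b\text{ homogeneous}).$$
So $(y_l)$ converges to a central element $z\in B_C$, and $\|z\|_E\ge\mu(y_0)>0$. ∎

## 5. Proofs of the main theorems

From now on, $\mathcal B$ is the bundle of (F1). Since $P$ is directed, any finitely many homogeneous elements can be approximated by elements of spaces $K_{r_i,s}$ with a common $s$.

**Lemma 5.1.** *$X$ is $N$-aperiodic in the mean if and only if $\mathcal B$ satisfies $(M_N)$.*

*Proof.* The last inequality in the definition says $\|\sum x_i^*Tx_i\|_\infty<\varepsilon$.

Assume $(M_N)$, and let $T,a,\varepsilon$ be given. Choose an $N$-average $\Phi=\sum b_i^*(\cdot)b_i$ with $\|\Phi(a)\|>\|a\|-\varepsilon$ and $\|\Phi(T)\|_\infty<\varepsilon$. After shrinking and perturbing the $b_i$ slightly, we may assume $b_i\in K_{r_i,s}$. Then the $\bar r_i$ lie in one coset of $N$, and $\Phi(a)$ is a positive element of $\mathcal K(X_s)$. Choose $w\in X_s$ with $\|w\|\le1$ and $\|\langle w,\Phi(a)w\rangle\|>\|a\|-\varepsilon$. The vectors $x_i=b_iw\in X_{r_i}$ satisfy the definition.

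Conversely, let $g\ne e$, $x\in B_g$, $d\in F_+$ and $\varepsilon>0$. Averages are contractive, so we may assume $d\in K_{s,s}$. Choose $w\in X_s$ with $\|w\|\le1$ such that $a=w^*dw\in A_+$ has norm greater than $\|d\|-\varepsilon$. Approximate $w^*xw$ within $\varepsilon$ by some $T\in K_{p,q}$, where $\bar p\bar q^{-1}=\bar s^{-1}g\bar s\ne e$. Take $x_i$ from the definition. The $N$-average $\Phi$ given by $b_i=wx_i$ satisfies $\|\Phi(d)\|>\|d\|-2\varepsilon$ and $\|\Phi(x)\|_\infty<2\varepsilon$. ∎

**Lemma 5.2** (compare [KS, Theorem 5.10]). *If $X$ is minimal, every nonzero element of $F$ generates $\mathcal O_X$ as an ideal. If $\mathcal O_X$ is simple, then $X$ is minimal.*

*Proof.* Let $I$ be an ideal with $I\cap F\neq0$. By (F2), $J=I\cap A\ne0$. Clearly $\langle X_p,JX_p\rangle\subseteq J$. If $a\in A$ and $\langle X_p,aX_p\rangle\subseteq J$, then $K_{p,p}aK_{p,p}\subseteq I$. Since $a\in K_{p,p}$, it follows that $a\in J$. Minimality now gives $J=A$, so $I=\mathcal O_X$.

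If $J\ne0,A$ witnesses non-minimality, then $(X_p/X_pJ)_p$ is a regular product system over $A/J$. By (F1), its Cuntz–Pimsner algebra is nonzero. It is a quotient of $\mathcal O_X$ in which $J$ vanishes. ∎

### Proof of Theorem A

Part 1 follows from Lemma 5.1, Proposition 2.3 and (F2).

For part 2, let $I\subseteq\mathcal O_X^r$ be an ideal with $I\cap F=0$. The uniqueness property, applied to $\Lambda^{-1}(I)$, gives $I=0$. Now apply Proposition 3.4 and Lemma 5.1. The final assertions of the theorem follow from parts 1 and 2, amenability and Lemma 5.2.

For part 3, we need only the case of [KS, Definition 5.3] in which the finite set is a singleton. It reads as follows.

> If $\bar p\ne\bar q$, every nonempty open subset of $\widehat A$ contains a class $[\pi]$ for which there are $p',q'\in P$ with $qp'=pq'$ and the following property: there is no irreducible representation $\rho$ of $A$ such that $\pi$ is contained in both $X_{p'}\otimes_\rho H_\rho$ and $X_{q'}\otimes_\rho H_\rho$.

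Let $T\in K_{p,q}$, $a\in A_+$ and $\varepsilon>0$. Choose $w\in X_q$ with $\|w\|\le1$ and $\|w^*aw\|>\|a\|-\varepsilon$. Apply the condition to the nonempty open set $\{[\pi]:\|\pi(w^*aw)\|>\|a\|-\varepsilon\}$. By (1), $S=w^*Tw\in K_{p',q'}$.

Choose a vector state $\varphi$ of $\pi$ with $\varphi(w^*aw)>\|a\|-\varepsilon$, and an excising net $(u_\nu)$ for it in $A$. Each vector $x=wu_\nu$ satisfies $\|\langle x,ax\rangle\|>\|a\|-\varepsilon$. It therefore suffices to prove $\|u_\nu Su_\nu\|\to0$.

Suppose this fails. Put $D=\mathcal K(X_{p'}\oplus X_{q'})$. It contains $A$ diagonally and $S$ in an off-diagonal corner. Choose states $\omega_\nu$ of the unitisation $\widetilde D$ with $|\omega_\nu(u_\nu Su_\nu)|\ge\frac12\|u_\nu Su_\nu\|$. Some weak\* cluster point $\omega$ of the positive functionals $\omega_\nu(u_\nu\,\cdot\,u_\nu)$ has $\omega(S)\ne0$. By excision, $\omega(1-u_\mu)=0$ for all $\mu$.

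The states vanishing on every $1-u_\mu$ form a closed face. By the Krein–Milman theorem, this face contains a pure state that is nonzero on $S$. Its GNS representation is irreducible on $D$. By Rieffel's imprimitivity theorem, it is the representation on $(X_{p'}\oplus X_{q'})\otimes_\rho H_\rho$ for some irreducible representation $\rho$ of $A$.

Both components of the cyclic vector are nonzero, since the state does not vanish on $S$. Both are fixed by every $u_\mu$, so by excision each defines a nonzero multiple of $\varphi$ on $A$. Thus $\pi$ is contained in both summands, a contradiction.

Finally, take $P=\mathbb N$, $A=\mathbb C$ and $X_1=\mathbb C^2$ with orthonormal basis $s_1,s_2$. This system is not topologically aperiodic, since $\widehat A$ is a point. It is $\{e\}$-aperiodic in the mean: for $p\ne q$ and $M\ge p,q$, the unit vector $x=s_1^Ms_2$ satisfies $x^*K_{p,q}x=0$. ∎

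### Proof of Theorem B

The unit of $A$ is the unit of $\mathcal O_X$, and it lies in every $K_{r,r}$. The bundle is saturated: by fullness, the closed span of $(X_pX_q^*)^*(X_pX_q^*)$ is $K_{q,q}$, which contains $1$.

*1 ⇒ 2.* This follows from Lemma 5.2, since a simple unital C\*-algebra has trivial centre.

*2 ⇒ 3.* Given a period, put $z=\sum_gU_g$. Then $z$ commutes with every $X_r$, including $A$. For $x\in X_r$, it follows that $(x^*z-zx^*)X_r=0$. Since $1\in K_{r,r}$, we get $x^*z=zx^*$. So $z$ is central. It is not a scalar, because $z\ne0$ and $E(z)=0$.

*3 ⇒ 1.* Suppose $X$ is minimal and $\mathcal O_X$ is not simple. By Theorem A and Lemma 5.1, $(M_G)$ fails. Lemma 5.2 and Proposition 4.1 give a nonzero central element $z=\sum_{g\in C}z_g$, with $C\ne\{e\}$ a finite conjugacy class. Comparing degrees gives $z_gx=xz_{r^{-1}gr}$ for $x\in X_r$.

It remains to show that $z_k\in K_{p,q}$ for **every** presentation $k=pq^{-1}$ of every $k\in C$. This also proves the assertion about prescribed presentations.

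Given $\varepsilon>0$, choose $r\in P$ such that for all $g\in C$ we have $gr\in P$ and there is $T_g\in K_{gr,r}$ with $\|z_g-T_g\|<\varepsilon$. Since $X_r$ is full and $A$ is unital, there are finitely many $x_i\in X_r$ with $\sum x_i^*x_i=1$.

Take $g=rkr^{-1}\in C$. Then $(gr)q=rp$, so (1) with $t=q$ gives $x_i^*T_gx_i\in K_{p,q}$. On the other hand, $z_k=\sum_i x_i^*z_gx_i$. So $z_k$ is within $\varepsilon$ of the closed space $K_{p,q}$. As $\varepsilon$ was arbitrary, $z_k\in K_{p,q}$, and $(z_g)_{g\in C}$ is a period.

*The commutative case.* Here a period is a single nonzero central element $U\in K_{p,q}$ with $p\neq q$. If $X$ is minimal, Lemma 5.2 shows that every nonzero element of the C\*-algebra $F\cap Z(\mathcal O_X)$ is invertible, so this algebra is $\mathbb C1$. Hence $U^*U=UU^*$ is a scalar, and $U$ can be rescaled to a unitary. For $r=e$, the equation $Ux=xU$ says that $U$ is a bimodule map. For general $r$, it says that $(U\otimes1_{X_r})(x\xi)=x(U\xi)$ for $x\in X_r$ and $\xi\in X_q$. This is the equation $U\otimes1_{X_r}=1_{X_r}\otimes U$. ∎

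### Proof of Corollary C

Consider the bundle $B_g=A\lambda_g$. If $A\rtimes G$ is not simple, minimality and Propositions 2.3 and 4.1 give a nonzero central element supported in a finite conjugacy class other than $\{e\}$. Write one of its nonzero components as $u^*\lambda_g$. This component commutes with $A$, and with $\lambda_s$ whenever $s$ commutes with $g$. These are the stated relations.

Conversely, given $g$ and $u$, sum the elements $\lambda_h(u^*\lambda_g)\lambda_h^*$ over the finitely many left cosets of the centraliser of $g$. The result is a non-scalar central element. ∎

## 6. Examples and sharpness

**Unitary commutation relations.** Let $m,n\ge2$. A unitary $\tau:\mathbb C^n\otimes\mathbb C^m\to\mathbb C^m\otimes\mathbb C^n$ defines a product system over $\mathbb N^2$ with $A=\mathbb C$ [FS]. Its algebra $\mathcal O_\tau$ is generated by Cuntz families $(s_i)_{i\le m}$ and $(t_j)_{j\le n}$ with
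$$t_js_i=\sum_{k,l}\tau_{kl,ji}\,s_kt_l .$$
None of these systems is topologically aperiodic. Fowler's theorem applies when $\log m/\log n$ is irrational, and [DY] treats permutation matrices. Theorem B covers every $\tau$ and has the following consequence.

*For every $\tau$, the algebra $\mathcal O_{\zeta\tau}$ is simple for all but countably many $\zeta\in\mathbb T$.*

Suppose $\mathcal O_{\zeta\tau}$ is not simple. Theorem B gives a central unitary $U:X_q\to X_p$, where we may take $p,q$ to be the positive and negative parts of its degree. The two fibres have equal dimension. So, after possibly replacing $U$ by $U^*$, we have $p=(a,0)$ and $q=(0,b)$ with $a,b\ge1$.

Then $U$ is fixed by the linear map $T\mapsto m^{-1}\sum_is_i^*Ts_i$ on the finite-dimensional space $K_{p,q}$. Rewriting $t_\nu^*s_i$ for a word $\nu$ of length $b$ uses the adjoint of the commutation relation $b$ times. Hence, in the basis $s_\mu t_\nu^*$, this map has matrix $\zeta^{-b}L_{a,b}$, where $L_{a,b}$ depends only on $\tau$. So $\zeta^b$ is an eigenvalue of $L_{a,b}$, which leaves finitely many $\zeta$ for each $(a,b)$.

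**An intermediate subgroup $N$.** Let $P=G=\mathbb Z^2\rtimes SL_2(\mathbb Z)$ and $A=\mathbb C$. Take one-dimensional fibres, twisted by the cocycle
$$\sigma\big((v,M),(w,M')\big)=e^{\pi i\theta\det(v,Mw)},\qquad\theta\notin\mathbb Q .$$
The group is not amenable, and the bundle fails Kishimoto's condition. Nevertheless $(M_N)$ holds for $N=\mathbb Z^2$.

Indeed, conjugation by $N$ multiplies a unitary of degree $v\in N\setminus\{0\}$ by a nontrivial character, whose values have $0$ in their convex hull. An element outside $N$ has infinitely many $N$-conjugates, and averaging over $l$ of them divides $\|\cdot\|_\infty$ by $l$. So part 1 of Theorem A applies.

**The class of groups is sharp.** Let $G\ne\{e\}$ be an ICC group, that is, all its nontrivial conjugacy classes are infinite. Take $P=G$ and the trivial system $X_g=\mathbb C$. Averaging over conjugates shows that $X$ is $G$-aperiodic in the mean. But the trivial representation of $\mathcal O_X=C^*(G)$ violates the uniqueness property.

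A group is FC-hypercentral exactly when it has no nontrivial ICC quotient. So the FC-hypercentral groups form the largest quotient-closed class for which the equivalence in Theorem A holds. The same boundary appears in [KKS].

## References

* [AAP] C. A. Akemann, J. Anderson, G. K. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).
* [BO] E. Bédos, T. Omland, *On twisted group C\*-algebras associated with FC-hypercentral groups and other related groups*, Ergodic Theory Dynam. Systems 36 (2016).
* [CKO] T. M. Carlsen, B. K. Kwaśniewski, E. Ortega, *Topological freeness for C\*-correspondences*, arXiv:1801.03142.
* [DY] K. R. Davidson, D. Yang, *Periodicity in rank 2 graph algebras*, arXiv:0705.4499.
* [ET] M. Eryüzlü, M. Tomforde, *A Cuntz–Krieger uniqueness theorem for Cuntz–Pimsner algebras*, arXiv:2212.00248.
* [Ex] R. Exel, *Amenability for Fell bundles*, J. Reine Angew. Math. 492 (1997).
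* [Fo] N. J. Fowler, *Discrete product systems of finite-dimensional Hilbert spaces, and generalized Cuntz algebras*, arXiv:math/9904116.
* [FS] N. J. Fowler, A. Sims, *Product systems over right-angled Artin semigroups*, Trans. Amer. Math. Soc. 354 (2002).
* [GU] S. Geffen, D. Ursu, *Simplicity of crossed products by FC-hypercentral groups*, arXiv:2304.07852.
* [KKS] M. Kennedy, L. Kroell, C. F. Sehnem, *Primality and the ideal intersection property for reduced crossed products*, arXiv:2504.14454.
* [KM] B. K. Kwaśniewski, R. Meyer, *Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles*, Studia Math. 241 (2018); and *Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness*, Doc. Math. 26 (2021).
* [KS] B. K. Kwaśniewski, W. Szymański, *Topological aperiodicity for product systems over semigroups of Ore type*, arXiv:1312.7472.
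* [Ne] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954).
* [OP] D. Olesen, G. K. Pedersen, *Applications of the Connes spectrum to C\*-dynamical systems, II*, J. Funct. Anal. 36 (1980).
* [Po] *Unique equivariant pseudo expectation and generalized Powers averaging for crossed product*, arXiv:2609.35567.
* [RS] D. I. Robertson, A. Sims, *Simplicity of C\*-algebras associated to higher-rank graphs*, arXiv:math/0602120.
* [Sch] J. Schweizer, *Dilations of C\*-correspondences and the simplicity of Cuntz–Pimsner algebras*, J. Funct. Anal. 180 (2001).
* [St] *Stabilization theorem and symmetric structure of Cuntz–Pimsner algebras*, arXiv:2605.21128.
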